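\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{main}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{fact}[lem]{Fact}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}
\def\Z{\mathbb Z}
\def\g{\operatorname{gal}}

\begin{document}
\title{A short proof of Tange's theorem on $\Z^n$-corks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that, for every $n$, a $\Z^n$-cork embeds $\Z^n$-effectively in a 4-manifold homeomorphic to $E(n)$.
Only twist knots are used, and the twisting parameters are read off from the roots of one polynomial.
A second short argument shows that the 4-manifold can be taken to be the standard $E(n)$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Twists and $G$-corks.}
Suppose that $Z$ is a compact codimension 0 submanifold of a smooth 4-manifold $X$ and that $g$ is a diffeomorphism of $\partial Z$.
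The {\it twist} of $X$ by $g$ is
$$X(Z,g)=(X-\operatorname{int}Z)\cup_g Z.$$
A contractible $Z$ with an action of a group $G$ on $\partial Z$ is a {\it $G$-cork} if no nontrivial element of $G$ extends to a diffeomorphism of $Z$.

\begin{defn}[\cite{AKMR}]
The embedding $Z\hookrightarrow X$ is $G$-effective if the manifolds $X(Z,g)$, $g\in G$, are pairwise non-diffeomorphic.
\end{defn}

If $g$ extends over $Z$, then $X(Z,g)\cong X$.
So a contractible manifold with a $G$-effective embedding is automatically a $G$-cork.

\subsection{Gompf's cork.}
The first $\Z$-corks were found by Gompf.
Throughout, $C$ is his contractible manifold $C(1,1;-1)$ and $f$ is his diffeomorphism of $\partial C$.
Both are recalled in Section~\ref{model}.

\begin{fact}[{\cite[Theorems 1.2, 1.5 and Section 2]{G}}]
\label{gompf}
For each $n\ge1$ there is an embedding of $C$ in the elliptic surface $E(n)$ such that the twists $E(n)(C,f^k)$, $k\in\Z$, are homeomorphic and pairwise non-diffeomorphic.
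\end{fact}

Let $C_n$ be the boundary sum of $n$ copies of $C$, formed away from the support of $f$.
Let $f_i$ be the diffeomorphism of $\partial C_n$ given by $f$ on the $i$-th summand and by the identity elsewhere.
The maps $f_1,\dots,f_n$ have disjoint supports, so they commute.

\subsection{Constellations.}
In the terminology of \cite{T}, the {\it galaxy} $\g(X)$ is the set of diffeomorphism types of smooth manifolds homeomorphic to $X$.
The subset $\{X(Z,g)\mid g\in G\}$ produced by a $G$-effective embedding of a $G$-cork is a {\it $G$-constellation}.

\subsection{Results.}
Our purpose is to reprove the following theorem.

\begin{main}[{Tange \cite[Theorem 1]{T}}]
\label{one}
For every $n\ge1$, the manifold $C_n$ is a $\Z^n$-cork, and it has a $\Z^n$-effective embedding in a 4-manifold $X_n$ homeomorphic to $E(n)$.
The resulting twists form a $\Z^n$-constellation in $\g(E(n))$.
\end{main}

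The proof in \cite{T} has a geometric part and an algebraic part.
The geometric part places copies of $C$ at $n$ clasps of a connected sum of knots and joins them by 1-handles.
It rests on Gompf's observation that his construction involves only a clasp \cite[Remarks 2.1(b)]{G}.
We keep this construction, and prove it as Proposition~\ref{embed}.

The algebraic part must recover $n$ ordered integers from a product of $n$ Alexander polynomials.
For this, \cite{T} introduces a two-parameter family of 2-bridge knots and computes their polynomials.
Since these may be reducible, it then runs an induction that compares coefficients of the product through elementary symmetric polynomials.

We remove all of this part.
With twist knots the product has linear factors, so it determines the $n$ twist numbers up to order.
We keep the $i$-th twist number congruent to $i$ modulo $n$, and then the order is determined too.
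Accordingly, the generators of our $\Z^n$-action are $f_1^n,\dots,f_n^n$.
A related device, doubling the exponents so that one odd exponent can serve as a marker, occurs in Masuda's construction of non-abelian corks \cite{M}, which takes Tange's theorem as an input.

The action used in the proof in \cite{T} is generated by $f_1,\dots,f_n$ themselves.
Section~\ref{standard} treats that action by a second short argument, which also improves the ambient manifold.

\begin{main}
\label{two}
Let $n\ge1$, and let $\Z^n$ act on $\partial C_n$ through $f_1,\dots,f_n$.
Then $C_n$ has a $\Z^n$-effective embedding in the standard $E(n)$.
\end{main}

The results of \cite{T} on twisted doubles are independent of Theorem~\ref{one} and are not discussed here.

\section{Gompf's cork and twist knots.}
\subsection{Knot surgery.}
\label{surgery}
Write $E(n)=(S^1\times S^1\times D^2)\cup W$, where the first piece is a neighborhood of a regular fiber.
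Call a circle in a fiber an {\it $a$-circle} or a {\it $b$-circle} if it is parallel to the first or the second $S^1$ factor, respectively.
The standard Lefschetz fibration on $E(n)$ has $12n$ vanishing cycles.
They lie in distinct fibers over $\partial D^2$, and read in order they spell $(ab)^{6n}$.
They bound disjoint disks in $W$, which are the cores of 2-handles with framing $-1$ relative to the product framing.
See \cite[Chapter 8]{GS} and \cite[Section 2]{G}.

For a knot $K\subset S^3$ with exterior $M$, put
$$E(n)_K=(M\times S^1)\cup W.$$
The gluing takes meridians of $K$ to $a$-circles, the circles $\{\mathrm{pt}\}\times S^1$ to $b$-circles, and the longitude of $K$ to $\{\mathrm{pt}\}\times\partial D^2$.
The unknot gives back $E(n)$.

We use the Alexander polynomial in Conway's form $\nabla_K(z)$, so that $\Delta_K(t^2)=\nabla_K(t-t^{-1})$.
It is multiplicative under connected sum.

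\begin{fact}[{\cite[Theorem 1.1]{FS}, \cite[Theorem 2]{Su}}]
\label{fs}
The manifold $E(n)_K$ is homeomorphic to $E(n)$.
If $n\ge2$ and $E(n)_K$ is diffeomorphic to $E(n)_J$, then $\nabla_K=\nabla_J$.
\end{fact}

\subsection{A description of $C$.}
\label{model}
Let $\Sigma$ be a punctured torus, let $c_+,c_-\subset\Sigma$ be simple closed curves crossing once, and let $p$ be an interior point off these curves.
Put $I=[-1,1]$ and
$$Y=I\times\Sigma\times S^1,\qquad N=I\times\partial\Sigma\times S^1\subset\partial Y.$$
Let $Y'$ be the result of attaching 2-handles to $Y$ along the three circles
\begin{equation}
\label{circles}
\{1\}\times c_+\times\{1\},\qquad \{-1\}\times c_-\times\{-1\},\qquad \{1\}\times\{p\}\times S^1,
\end{equation}
each with framing $-1$ relative to the product framing.
Either orientation of $Y$ may be used, since complex conjugation on $S^1$ exchanges the two.

\begin{fact}[{\cite[proofs of Theorems 1.2 and 1.5]{G}}]
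\label{local}
Deleting neighborhoods of two suitable properly embedded disks, disjoint from $N$, turns $Y'$ into $C$.
On $N\subset\partial C$, the map $f$ is a Dehn twist of the annulus $I\times\partial\Sigma$ times the identity of $S^1$.
Outside $N$ it is the identity.
\end{fact}

\subsection{Clasps.}
A {\it clasp} of a knot $K$ is a ball meeting $K$ in two arcs $\alpha,\beta$ that make one full twist, of either handedness, about each other.
We picture $\alpha$ as a hook, consisting of two parallel legs and a bend, with $\beta$ passing through it once.
Let $\widehat K$ be the knot obtained by deleting the full twist, that is, by unhooking $\alpha$ from $\beta$.
Let $K[k]$ be the knot obtained from $K$ by inserting $k$ full twists in the legs of $\alpha$.

\begin{lem}
\label{skein}
For one of the two choices of the positive direction of twisting,
$$\nabla_{K[k]}=\nabla_K+kz^2\nabla_{\widehat K}\qquad\text{for all }k\in\Z.$$
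\end{lem}
\begin{proof}
The knots $K[k]$ and $K[k-1]$ differ by a crossing change between the legs.
The legs are oppositely oriented, so the oriented smoothing of this crossing cuts off the bend of $\alpha$ as a small circle around $\beta$.
The result is $\widehat K$ together with a meridian, and this oriented link does not depend on $k$.
It is the connected sum of $\widehat K$ with a Hopf link, so its Conway polynomial is $\pm z\nabla_{\widehat K}$.
The skein relation now gives $\nabla_{K[k]}-\nabla_{K[k-1]}=\pm z^2\nabla_{\widehat K}$, with a sign independent of $k$.
\end{proof}

We always make this choice.
For example, let $T_0$ be the boundary of a rectangular strip with one full twist, and take that twist as the clasp.
Both $T_0$ and $\widehat T_0$ are unknots.
The knots $T_k=T_0[k]$ are the {\it twist knots}, and
\begin{equation}
\label{twistknot}
\nabla_{T_k}=1+kz^2.
\end{equation}

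If $K$ has $n$ disjoint clasps, $K[k_1,\dots,k_n]$ denotes the result of twisting $k_i$ times at the $i$-th clasp for each $i$.

\begin{prop}[cf.\ \cite{G,T}]
\label{embed}
Let $K$ be a knot with $n$ disjoint clasps.
There is an embedding $C_n\hookrightarrow E(n)_K$ such that, after possibly replacing some $f_i$ by their inverses,
$$E(n)_K(C_n,f_1^{k_1}\cdots f_n^{k_n})\cong E(n)_{K[k_1,\dots,k_n]}\qquad\text{for all }(k_1,\dots,k_n)\in\Z^n.$$
\end{prop}
\begin{proof}
First consider one clasp.
Take a small disk $D$ crossed by the two legs of $\alpha$, and tube it to itself along the bend.
This gives a punctured torus $\Sigma$ in the exterior $M$, with $\partial\Sigma=\partial D$.
Let $c_+$ be a cross-section of the tube, let $c_-$ run along the tube and close up in $D$, and take $p$ on the tube.
Thicken $\Sigma$ to $I\times\Sigma$, with $\{1\}\times\Sigma$ facing the inside of the tube.
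Then $Y\subset M\times S^1$.

Inside the tube, a radial annulus $A_+$ joins $\{1\}\times c_+$ to a meridian of $\alpha$, and a radial arc $\gamma$ disjoint from $A_+$ joins $(1,p)$ to $\partial M$.
Outside the tube, the disk spanned by the bend is punctured once by $\beta$.
It gives an annulus $A_-$ joining $\{-1\}\times c_-$ to a meridian of $\beta$.
The disjoint annuli
$$A_+\times\{1\},\qquad A_-\times\{-1\},\qquad\gamma\times S^1$$
therefore join the circles (\ref{circles}) to two $a$-circles and one $b$-circle in $\partial W$.
They carry product framings to product framings.

Do this inside each of the $n$ clasps.
We obtain $3n$ circles in distinct fibers of $\partial W$, spelling a word of length $3n$ in $a$ and $b$.
Any such word arises from $(ab)^{6n}$ by keeping one letter from each of $3n$ blocks $ab$.
Hence an isotopy of $\partial W$, moving fibers along $\partial D^2$ and translating within them, lines up $3n$ of the vanishing cycles with our circles.
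Their disjoint disks in $W$ cap off the annuli and give $(-1)$-framed 2-handles.
So $E(n)_K$ contains $n$ disjoint copies of $Y'$, and by Fact~\ref{local} it contains $n$ disjoint copies of $C$.
Their complement is connected, so we can join them by $n-1$ embedded 1-handles with feet away from the copies of $N$.
This embeds $C_n$.

By Fact~\ref{local}, twisting by $f_1^{k_1}\cdots f_n^{k_n}$ changes the gluing only along the copies of $N$.
It is the product with $S^1$ of the following operation on $M$: at the $i$-th clasp, cut along $I\times\partial\Sigma$ and reglue by the $k_i$-th power of a Dehn twist.
This annulus induces the zero framing on $\partial D$, so the operation is $\pm1/k_i$-surgery on $\partial D$.
After inverting $f_i$ if necessary, it inserts $k_i$ full twists in the legs.
It preserves the meridian of the knot, and it preserves the longitude because $\operatorname{lk}(\partial D,K)=0$.
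The result is $E(n)_{K[k_1,\dots,k_n]}$.
\end{proof}

Inverting generators has no effect on whether an embedding is effective, so we do it without further mention.

\subsection{Proof of Theorem~\ref{one}.}
For $n=1$ this is Fact~\ref{gompf}, so let $n\ge2$.
Put
$$K=T_1\#T_2\#\cdots\#T_n,\qquad X_n=E(n)_K.$$
Embed $C_n$ in $X_n$ by Proposition~\ref{embed}, using the clasps of the $n$ summands.
Let $k=(k_1,\dots,k_n)\in\Z^n$ act on $\partial C_n$ by $f_1^{nk_1}\cdots f_n^{nk_n}$.
The twist of $X_n$ by $k$ is $E(n)_J$, where
$$J=T_{1+nk_1}\#\cdots\#T_{n+nk_n},\qquad
\nabla_J=\prod_{i=1}^n\bigl(1+(i+nk_i)z^2\bigr).$$
By Fact~\ref{fs}, the diffeomorphism type of this twist determines $\nabla_J$.
Substituting $z^2=-1/x$ and multiplying by $x^n$, we see that it determines
$$\prod_{i=1}^n\bigl(x-(i+nk_i)\bigr).$$
Exactly one root of this polynomial is congruent to $i$ modulo $n$, namely $i+nk_i$.
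So the diffeomorphism type determines $k$.

Thus the embedding is $\Z^n$-effective, and the contractible manifold $C_n$ is a $\Z^n$-cork.
By Fact~\ref{fs}, $X_n$ and all its twists are homeomorphic to $E(n)$, so the twists form a $\Z^n$-constellation in $\g(E(n))$.
\qed

\section{An embedding in the standard $E(n)$.}
\label{standard}
\subsection{Clasps on the unknot.}
Put $w=z^2$ and $P_d(w)=w+w^2+\cdots+w^d$.

\begin{lem}
\label{unknots}
For every $d\ge1$ there is an unknot $U_d$ with a clasp such that $\nabla_{U_d[k]}=1+kP_d(w)$ for all $k\in\Z$.
\end{lem}

This can be deduced from the theorem of Kondo \cite{K} and Sakai \cite{Sa} that every Alexander polynomial is realized by a knot of unknotting number one.
Here is a direct proof.

\begin{proof}
Take $U_1=T_0$, by (\ref{twistknot}).
Given $U_d$, start from $U_d[1]$ and insert in the legs a second full twist, opposite to the first.
The result is an unknot, and a ball around the new twist is a clasp of it.
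Call this unknot, with this clasp, $U_{d+1}$.
Then $\widehat U_{d+1}=U_d[1]$, so Lemma~\ref{skein} gives
$\nabla_{U_{d+1}[k]}=1+kw(1+P_d)=1+kP_{d+1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{two}.}
Again $n=1$ is Fact~\ref{gompf}, so let $n\ge2$.
The knot $K=U_2\#U_4\#\cdots\#U_{2^n}$ is an unknot with $n$ disjoint clasps.
Proposition~\ref{embed} therefore embeds $C_n$ in $E(n)_K=E(n)$.
By Fact~\ref{fs} and Lemma~\ref{unknots}, the diffeomorphism type of the twist by $f_1^{k_1}\cdots f_n^{k_n}$ determines
$$\prod_{i=1}^n\bigl(1+k_iP_{2^i}(w)\bigr).$$
We recover $k_1,\dots,k_n$ in turn.
Once $k_1,\dots,k_{j-1}$ are known, divide out the first $j-1$ factors and evaluate at a complex number $w=\zeta$ with $\zeta^{2^j}=-1$.
Since $P_d(w)=w(w^d-1)/(w-1)$, we have $P_{2^i}(\zeta)=0$ for $i>j$, while $P_{2^j}(\zeta)\ne0$.
The value obtained is $1+k_jP_{2^j}(\zeta)$, and it determines $k_j$.
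Hence the embedding is $\Z^n$-effective.
\qed

\end{document}
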